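\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand\eps{\varepsilon}
\newcommand\sa{\mathfrak a}
\newcommand\cN{\mathcal N}
\newcommand\cC{\mathcal C}

\title[Universal gap inequalities]{Universal gap inequalities for the Hodge Laplacian and other Laplace type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the eigenvalues of the Hodge Laplacian on $p$-forms of a convex domain satisfy $\sqrt{\lambda_{k+l}}\le\sqrt{\lambda_k}+C\sqrt{\lambda_l}$, where $C$ depends neither on the domain nor on its dimension nor on $p$. This follows from an intrinsic inequality of Payne--P\'olya--Weinberger type for all operators $\nabla^*\nabla+W$ with $W\ge0$ on Hermitian vector bundles over compact manifolds with a lower Ricci bound. Nothing is assumed about the rank or the curvature of the bundle. The proof constructs bounded approximate solutions of the Helmholtz equation from a regularized transport problem.
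\end{abstract}

\maketitle

\section{Introduction}

This article bounds the gaps in the spectra of the Hodge Laplacian, the Dirac operator and related operators in terms of their low eigenvalues. Its main tool is a substitute for plane waves which exists on every compact manifold and whose quality depends only on a lower bound for the Ricci curvature.

Universal bounds for eigenvalue gaps go back to Payne, P\'olya and Weinberger \cite{PPW}, who treated the Dirichlet Laplacian on Euclidean domains. Their method multiplies eigenfunctions by coordinate functions. Chen, Zheng and Yang \cite{CZY} multiplied by plane waves instead and arrived at estimates of the form
\begin{align}\label{eq:gap}
 \lambda_{k+1}-\lambda_k\le C\sqrt{\lambda_1\lambda_k}.
\end{align}
These multipliers are not available on a curved space. Even in $\mathbb R^n$ they destroy natural boundary conditions, such as the absolute boundary conditions for differential forms. This raises the question whether \eqref{eq:gap} holds in such situations as well. For convex domains the answer is as follows.

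\begin{theorem}\label{thm:hodge}
There is a universal constant $C$ with the following property. Let $\Omega\subset\mathbb R^n$ be a bounded convex domain with smooth boundary, let $1\le p\le n$, and let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of the Hodge Laplacian on $p$-forms with absolute boundary conditions. Then
\begin{align*}
 \sqrt{\lambda_{k+l}}\le\sqrt{\lambda_k}+C\sqrt{\lambda_l},\qquad k,l\ge1.
\end{align*}
\end{theorem}

The case $l=1$ gives \eqref{eq:gap}, and iteration gives $\lambda_k\le C'(k/l)^2\lambda_l$ for $k\ge l$, both with universal constants. The Hodge star transfers the result to relative boundary conditions. Convexity cannot be omitted, as $1$-forms on a planar dumbbell show.

Theorem \ref{thm:hodge} will be deduced from a result on general operators $H=\nabla^*\nabla+W$ on vector bundles. Earlier inequalities of Payne--P\'olya--Weinberger type on manifolds use additional structure. Li \cite{Li} assumes that the manifold is homogeneous. The bounds of El Soufi, Harrell and Ilias \cite{EHI} for Schr\"odinger operators, of Anghel \cite{A} for Dirac operators and of Ilias and Makhoul \cite{IM} for the Hodge Laplacian involve the extrinsic curvature of an isometric immersion. Eddaoudi \cite{Ed} treats the Laplacian on functions, using for instance the conformal volume and the Yamabe constant.

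Under curvature assumptions alone, the universal inequalities in the literature concern eigenvalue ratios of the Laplacian on functions. Improving on Funano and Shioya \cite{FS}, Liu \cite{Liu} proved $\lambda_k\le Ck^2\lambda_1$ for its positive eigenvalues under non-negative Bakry--\'Emery curvature. For the Neumann problem on convex domains, Funano \cite{F} obtained $\lambda_k\le Cn^{10}(k/l)^2\lambda_l$ for $k\ge l$, and Tang and Zhang \cite{TZ} found sharp ratio bounds for low indices. Bounds of this kind do not imply \eqref{eq:gap}.

Our general result is intrinsic and uniform in the bundle. Let $M$ be a compact connected Riemannian manifold with empty or convex boundary, carrying a probability measure $m=e^{-V}\mathrm{vol}$ with $V$ smooth. The class of non-negative Laplace type operators on $M$ is defined in Section \ref{sec:forms}. It admits every Hermitian bundle, every metric connection, every continuous potential $W\ge0$, and a wide range of boundary conditions.

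\begin{theorem}\label{thm:main}
Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of a non-negative Laplace type operator on $M$, and let $k,l\ge1$.
\begin{enumerate}
\item[(i)] If $\Ric+\nabla^2V\ge0$ and $\mu$ is the first positive eigenvalue of the weighted (Neumann) Laplacian on functions, then
\begin{align*}
 \sqrt{\lambda_{k+l}}\le\sqrt{\lambda_k}+C\big(\sqrt{\lambda_l}+\sqrt\mu\big)
\end{align*}
with a universal constant $C$.
\item[(ii)] If $M$ is closed, of dimension $n$ and diameter $D$, $V$ is constant and $\Ric\ge-K$ with $K\ge0$, then
\begin{align*}
 \sqrt{\lambda_{k+l}}\le\sqrt{\lambda_k}+C_n\big(\sqrt{\lambda_l}+\sqrt K+D^{-1}\big),
\end{align*}
where $C_n$ depends only on $n$.
\end{enumerate}
\end{theorem}

Both terms in the bracket in (i) are needed. For $\sqrt\mu$ take a small constant potential on the trivial line bundle, and for $\sqrt{\lambda_l}$ take the first two Landau levels of a strong magnetic field on a flat torus. The power of $\lambda_k$ in \eqref{eq:gap} cannot be lowered, as round spheres show for Theorem \ref{thm:main} and $1$-forms on long thin convex domains show for Theorem \ref{thm:hodge}. On the other hand, our constants are far from optimal, and we do not treat exact and coexact forms separately.

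Section \ref{sec:prel} collects the background. The waves are constructed in Section \ref{sec:waves}, and Section \ref{sec:gaps} derives the two theorems from them.

\section{Preliminaries}\label{sec:prel}

\subsection{Weighted manifolds and the heat semigroup}

Throughout, $(M,m)$ is as above and $\Ric+\nabla^2V\ge-K$ for some $K\ge0$. Integrals and $L^p$-norms refer to $m$, and $\|\cdot\|$ is the $L^2$-norm. We write $\diver$ for the divergence with respect to $m$ and $\Delta=\diver\nabla$. By $\cN$ we denote the space of smooth functions whose normal derivative vanishes on $\partial M$. At a maximum point of a real $f\in\cN$ one has $\nabla f=0$ and $\Delta f\le0$, also if the point lies on $\partial M$.

For real $h\in\cN$, Bochner's formula gives
\[
 \tfrac12\Delta|\nabla h|^2-\nabla h\cdot\nabla\Delta h\ge|\nabla^2h|^2-K|\nabla h|^2,
\]
and the outer normal derivative of $|\nabla h|^2$ is non-positive since $\partial M$ is convex. Hence, for $0\le G\in\cN$,
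\begin{align}\label{eq:bochner}
 \int G\big(|\nabla^2h|^2-K|\nabla h|^2\big)\le\frac12\int(\Delta G)|\nabla h|^2+\int\diver(G\nabla h)\,\Delta h.
\end{align}
The Neumann heat semigroup $P_t=e^{t\Delta}$ is contractive on each $L^p$. For smooth $f$ and $t>0$ with $Kt\le1$ it satisfies the Bakry--\'Emery estimates
\begin{align}\label{eq:BE}
 |\nabla P_tf|\le e\,P_t|\nabla f|,\qquad |\nabla P_tf|^2\le\frac2t\,P_t|f|^2;
\end{align}
see \cite[Chapters 2 and 3]{W}.

We use two further known results. The first is due to E.~Milman \cite[Theorem 1.5]{M}: there is a universal $c_0>0$ such that, if $K=0$, some $1$-Lipschitz function $f$ with median zero satisfies
\begin{align}\label{eq:milman}
 \int|f|\ge c_0/\sqrt\mu.
\end{align}
The second is Buser's inequality \cite{B}: in the setting of Theorem \ref{thm:main} (ii), on each ball $B$ of radius $r$ with $Kr^2\le1$,
\begin{align}\label{eq:buser}
 \int_B|f-f_B|^2\le c_nr^2\int_B|\nabla f|^2,
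\end{align}
where $f_B$ is the mean of $f$ over $B$.

\subsection{Laplace type operators and their forms}\label{sec:forms}

Consider a Hermitian vector bundle over $M$ with a metric connection $\nabla$. Let $W$ and $S$ be continuous, non-negative Hermitian endomorphism fields on $M$ and $\partial M$, respectively. Let $\cC\ne\{0\}$ be a linear space of smooth sections which is invariant under multiplication by $C^\infty(M;\mathbb C)$. The form
\begin{align*}
 \sa[\psi]=\int_M\big(|\nabla\psi|^2+\langle W\psi,\psi\rangle\big)+\int_{\partial M}\langle S\psi,\psi\rangle,
\end{align*}
with the weighted surface measure on $\partial M$, is closed on the $H^1$-closure of $\cC$. The associated self-adjoint operator $H$ in the $L^2$-closure of $\cC$ is called a \emph{non-negative Laplace type operator}. Its spectrum is discrete. Examples of $\cC$ are the space of all smooth sections, the smooth sections compactly supported in a given open set, and the smooth differential forms with vanishing normal part.

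We write $\sa_U$ for the form in which both integrals are restricted to a set $U$. For $\kappa>0$, $u\in\cN$ and $w\in\cC$ put
\begin{align*}
 \mathcal R(u,w)=9\,\sa[w]+\kappa^{-2}\big\|(\Delta u+\kappa^2u)w+\nabla_{\nabla u}w\big\|^2.
\end{align*}

\begin{proposition}\label{prop:quasi}
Let $u_j\in\cN$ with $|u_j|\le3$ and $w_j\in\cC$ be given for finitely many $j$. Assume that $w_j$ and $\nabla w_j$ vanish outside $U_j$, where the $U_j$ are disjoint open sets. Then $v=\sum u_jw_j$ satisfies
\[
 \|(\sqrt H-\kappa)v\|^2\le\sum\mathcal R(u_j,w_j).
\]
\end{proposition}

\begin{proof}
Let $\varphi$ be in the form domain. Write $\nabla(uw)=u\nabla w+du\otimes w$ and integrate the second term by parts, using $u\in\cN$. This gives
\begin{align*}
 \sa[uw,\varphi]-\kappa^2(uw,\varphi)&=\int_Mu\big(\langle\nabla w,\nabla\varphi\rangle+\langle Ww,\varphi\rangle\big)+\int_{\partial M}u\langle Sw,\varphi\rangle\\
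 &\quad-\int_M\big\langle(\Delta u+\kappa^2u)w+\nabla_{\nabla u}w,\varphi\big\rangle.
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{align*}
 |\sa[v,\varphi]-\kappa^2(v,\varphi)|&\le\sum\mathcal R(u_j,w_j)^{1/2}\Big(\sa_{U_j}[\varphi]+\kappa^2\int_{U_j}|\varphi|^2\Big)^{1/2}\\
 &\le\Big(\sum\mathcal R(u_j,w_j)\Big)^{1/2}\|(\sqrt H+\kappa)\varphi\|.
\end{align*}
Now choose $\varphi=(\sqrt H+\kappa)^{-1}(\sqrt H-\kappa)v$.
\end{proof}

\section{Approximate waves under a lower curvature bound}\label{sec:waves}

A function $Fe^{i\kappa h}$ nearly solves the Helmholtz equation if $|\nabla h|$ is close to one and $\Delta h$ is moderate wherever the amplitude $F$ is not small. Distance functions fail the second requirement on their cut loci. We therefore determine phase and amplitude together from the system
\begin{align}
 -\diver(\rho\nabla h)&=\sigma,\label{eq:transport}\\
 |\nabla h|^2&=1-\eps\Delta\rho-\delta/\rho.\label{eq:eikonal}
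\end{align}
It regularizes the Monge--Kantorovich equations studied by Evans and Gangbo \cite{EG}. A different regularized pair of eikonal and transport equations was used by Evans \cite{Ev} to construct quasimodes on the torus.

\begin{proposition}\label{prop:exist}
Let $\eps,\delta>0$ and let $\sigma$ be smooth and real with $\int\sigma=0$. Then \eqref{eq:transport}--\eqref{eq:eikonal} has a unique real solution $\rho,h\in\cN$ with $\rho>0$ and $\int h=0$. It satisfies $\rho\ge\delta$ and depends continuously in $C^2$ on $(\sigma,\delta)\in C^1\times(0,\infty)$.
\end{proposition}

\begin{proof}
Uniqueness follows by the monotonicity argument of Lasry and Lions \cite{LL}. Given two solutions, test the difference of the equations \eqref{eq:transport} with $2(h_1-h_2)$ to get
\[
 0=\int(\rho_1+\rho_2)|\nabla(h_1-h_2)|^2+\int(\rho_1-\rho_2)\big(|\nabla h_1|^2-|\nabla h_2|^2\big).
\]
By \eqref{eq:eikonal} the last integral equals $\eps\|\nabla(\rho_1-\rho_2)\|^2+\delta\int(\rho_1-\rho_2)^2/(\rho_1\rho_2)$. Hence the solutions agree.

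For existence we apply the continuity method to the sources $t\sigma$, $0\le t\le1$, starting from $(\rho,h)=(\delta,0)$. The linearization at a solution is
\[
 (r,g)\mapsto\big(-\diver(\rho\nabla g+r\nabla h),\ -\eps\Delta r+\delta r/\rho^2-2\nabla h\cdot\nabla g\big).
\]
It acts from pairs in $C^{2,\alpha}$ with Neumann conditions and $\int g=0$ to pairs in $C^\alpha$ whose first entry has mean zero. It is a compact perturbation of an invertible decoupled operator. If $(r,g)$ is in its kernel, then pairing the two entries with $2g$ and $r$ gives
\[
 \int\big(2\rho|\nabla g|^2+\eps|\nabla r|^2+\delta r^2/\rho^2\big)=0.
\]
So the linearization is invertible, and the implicit function theorem gives openness and continuous dependence.

It remains to prove a priori bounds, with constants that may depend on $M$, $V$, $\eps$, $\delta$ and $\sigma$ but not on $t$. At a minimum of $\rho$, equation \eqref{eq:eikonal} gives $\rho\ge\delta$. Then $\|h\|_\infty\le C$ by Moser iteration on all of $M$, which uses only this lower bound on $\rho$. Next, as in the thermistor problem, consider $\Phi=\frac12h^2+\eps\rho$. The two equations yield
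\[
 \diver(\rho\nabla\Phi)=\rho-\delta-t\sigma h+\eps|\nabla\rho|^2.
\]
Thus $\rho\le\delta+\|\sigma h\|_\infty$ at a maximum of $\Phi$, and so $\rho\le C$ on $M$.

Now the De Giorgi--Nash theorem bounds $h$ in $C^\beta$ for some $\beta\in(0,\frac12)$. Caccioppoli's inequality gives $\int_{B_r}|\nabla h|^2\le Cr^{n-2+2\beta}$ on all balls of radius $r\le1$, and by \eqref{eq:eikonal} the same bound holds for $\int_{B_r}|\Delta\rho|$. The gradient of the Neumann Green function is $O(d(x,y)^{1-n})$, so summation over dyadic annuli gives $\int_{B_r}|\nabla\rho|\le Cr^{n-1+2\beta}$. By Morrey's lemma $\rho$ is bounded in $C^{2\beta}$. Schauder estimates then bound $h$ in $C^{1,2\beta}$, $\rho$ in $C^{2,2\beta}$, and successively all higher derivatives.
\end{proof}

Fix $\kappa\ge1$ with $K\le\kappa^2$. For $\sigma\ne0$ as in the proposition, let $(\rho,h)$ be the solution with $\eps=\kappa^{-2}$ and $\delta=\|\sigma\|/\kappa$, and define
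\begin{align*}
 F=\frac{\rho}{1+\rho},\qquad u_\sigma=e\,P_\eps\big(Fe^{i\kappa h}\big)\in\cN.
\end{align*}
For $\sigma=0$ we put $u_\sigma=0$.

\begin{theorem}\label{thm:waves}
The functions $u_\sigma$ have the following properties.
\begin{enumerate}
\item[(i)] $|u_\sigma|\le3$ and $|\nabla u_\sigma|\le4\kappa$. The map $\sigma\mapsto u_\sigma$ is continuous from $C^1$ to $C^2$ at each $\sigma\ne0$.
\item[(ii)] Write $\sigma=-\Delta\theta$ with $\theta\in\cN$, and put $Y=|\nabla\sigma|+K|\nabla\theta|$. Let $\chi:M\to[0,1]$ be smooth, and let $a>0$ satisfy
\begin{align}\label{eq:a}
 \|\sigma\|^2\le a,\qquad\|Y\|^2\le a,\qquad\|Y\|_1\le a,\qquad\|\nabla\chi\|^2\le a.
\end{align}
Then
\begin{align*}
 \|(\Delta+\kappa^2)u_\sigma\|\le60\,\kappa\sqrt a\quad\text{and}\quad\int\sigma\chi^2\le14\sqrt a\,\|\chi u_\sigma\|+\frac{618\,a}\kappa.
\end{align*}
\end{enumerate}
\end{theorem}

The essential estimates come from two applications of \eqref{eq:bochner}. We isolate them first.

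\begin{lemma}\label{lem:est}
If $\sigma\neq0$ and \eqref{eq:a} holds, then
\begin{align*}
 \|\Delta\rho\|\le2\kappa\sqrt a,\quad\|\Delta F\|\le5\kappa\sqrt a,\quad\|F\Delta h\|\le4\sqrt a,\quad\|\nabla F\cdot\nabla h\|\le5\sqrt a.
\end{align*}
\end{lemma}

\begin{proof}
Equation \eqref{eq:eikonal} implies
\begin{align}\label{eq:grad}
 |\nabla h|\le\tfrac12\big(1+|\nabla h|^2\big)\le1+\tfrac\eps2|\Delta\rho|.
\end{align}
For $G=g(\rho)$ with $g'\ge0$ it also gives
\begin{align}\label{eq:pair}
 \int(\Delta G)|\nabla h|^2=-\eps\int\Delta G\,\Delta\rho-\delta\int g'(\rho)\frac{|\nabla\rho|^2}{\rho^2}\le-\eps\int\Delta G\,\Delta\rho.
\end{align}
Put $I=\int\rho|\nabla h|^2$. By \eqref{eq:transport}, $I=\int\sigma h=\int\nabla\theta\cdot\nabla h$.

First take $G=\rho$ in \eqref{eq:bochner}. The last integral there is $-\int\sigma\Delta h=\int\nabla\sigma\cdot\nabla h$. With \eqref{eq:pair} and \eqref{eq:grad} we get
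\begin{align*}
 \frac\eps2\|\Delta\rho\|^2\le\int\nabla\sigma\cdot\nabla h+KI\le\int Y|\nabla h|\le a+\frac\eps2\sqrt a\,\|\Delta\rho\|.
\end{align*}
Thus $x=\|\Delta\rho\|/(\kappa\sqrt a)$ satisfies $x^2\le2+x$, so $x\le2$. This is the first estimate, and it also shows $KI\le\int Y|\nabla h|\le2a$.

Multiplying \eqref{eq:eikonal} by $\rho$ gives $I=\int(\rho-\delta)+\eps\|\nabla\rho\|^2$, whence $K\|\nabla\rho\|^2\le2\kappa^2a$. Inequality \eqref{eq:bochner} for the function $\rho$, with $G=1$, now yields
\[
 \|\nabla^2\rho\|^2\le\|\Delta\rho\|^2+K\|\nabla\rho\|^2\le6\kappa^2a.
\]
Following an argument of Lions and Villani \cite{LV}, let $q=|\nabla\rho|^2/\rho$. From $\int\diver(q\nabla\rho)=0$ we obtain
\[
 \|q\|^2=\int q\Delta\rho+2\int\frac{\nabla^2\rho(\nabla\rho,\nabla\rho)}\rho\le\|q\|\big(\|\Delta\rho\|+2\|\nabla^2\rho\|\big),
\]
so $\|q\|\le7\kappa\sqrt a$. Since
\[
 |\Delta F|=\Big|\frac{\Delta\rho}{(1+\rho)^2}-\frac{2\rho\,q}{(1+\rho)^3}\Big|\le|\Delta\rho|+\frac q3,
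\]
the second estimate follows.

Next take $G=g(\rho)=\rho-F$. Then $0\le G\le\rho$, $0\le g'=F(2-F)\le2F$ and $\rho g'-g=F^2$. As $\nabla\rho\cdot\nabla h=-\sigma-\rho\Delta h$, we have
\[
 \diver(G\nabla h)=-g'(\rho)\sigma-F^2\Delta h.
\]
Hence \eqref{eq:bochner} and \eqref{eq:pair} give
\begin{align*}
 \|F\Delta h\|^2\le KI+\frac\eps2\|\Delta F\|\|\Delta\rho\|+2\|\sigma\|\|F\Delta h\|\le7a+2\sqrt a\,\|F\Delta h\|,
\end{align*}
which implies the third estimate. The fourth follows from
\[
 \nabla F\cdot\nabla h=-(1-F)^2\sigma-(1-F)F\Delta h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:waves}]
(i) The bounds follow from $0\le F\le1$ and \eqref{eq:BE}, and the continuity from Proposition \ref{prop:exist}.

(ii) We may assume $\sigma\ne0$. Let $u=Fe^{i\kappa h}\in\cN$. By \eqref{eq:eikonal} and $F/\rho=1-F$,
\begin{align*}
 e^{-i\kappa h}(\Delta+\kappa^2)u=\Delta F+F\Delta\rho+\kappa^2\delta(1-F)+i\kappa\big(2\nabla F\cdot\nabla h+F\Delta h\big).
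\end{align*}
Here $\kappa^2\delta\le\kappa\sqrt a$ and $m(M)=1$. Lemma \ref{lem:est} therefore gives
\[
 \|(\Delta+\kappa^2)u\|\le(5+2+1+14)\kappa\sqrt a=22\kappa\sqrt a.
\]
Since $P_\eps$ is a contraction commuting with $\Delta$ and $22e<60$, the first claim follows. Moreover $|e^{1-x}-1|\le2|1-x|$ for $x\ge0$, so the spectral theorem gives
\begin{align}\label{eq:close}
 \|u_\sigma-u\|\le2\eps\|(\Delta+\kappa^2)u\|\le44\sqrt a/\kappa.
\end{align}

Now test \eqref{eq:transport} with $\chi^2(1-F)^2$. Using $\rho(1-F)=F$, \eqref{eq:grad} and the lemma, we find
\begin{align*}
 \int\sigma\chi^2(1-F)^2&=2\int\chi F(1-F)\nabla h\cdot\nabla\chi-2\int\chi^2F\,\nabla F\cdot\nabla h\\
 &\le2\sqrt a\,\|\chi F\|+2a/\kappa+10\sqrt a\,\|\chi F\|.
\end{align*}
The left-hand side differs from $\int\sigma\chi^2$ by at most $2\sqrt a\,\|\chi F\|$. Thus $\int\sigma\chi^2\le14\sqrt a\,\|\chi u\|+2a/\kappa$, and \eqref{eq:close} yields the second claim.
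\end{proof}

\section{Application to eigenvalue gaps}\label{sec:gaps}

We will multiply sections of low energy by the waves $u_\sigma$. Since a source must have mean zero, the sections are first cut off so as to leave room for a sink. The following notion records the cost of doing so.

\begin{definition}
Let $A\ge1$. A number $s>0$ with $K\le s^2$ is called \emph{$A$-admissible} if there is a smooth $\eta:M\to[0,1]$ with $|\nabla\eta|\le s$ such that each of the sets $Z=\{\eta=0\}$ and $Z=\{\eta=1\}$ satisfies
\begin{align}\label{eq:thick}
 \|f\|^2\le A\Big(s^{-2}\|\nabla f\|^2+\int_Z|f|^2\Big),\qquad f\in H^1(M).
\end{align}
\end{definition}

If a real function $g$ vanishes on such a set $Z$, then
\begin{align}\label{eq:coercive}
 \|g\|^2\le(2A+1)\int g\,(g-P_Tg),\qquad T=s^{-2}.
\end{align}
To see this, let $f=P_{T/2}g$ and denote the integral by $d$, so that $d=\|g\|^2-\|f\|^2$. Both $xe^{-x}$ and $(1-e^{-x/2})^2$ are at most $1-e^{-x}$ for $x\ge0$. Hence $T\|\nabla f\|^2\le d$ and $\int_Zf^2\le\|f-g\|^2\le d$, and \eqref{eq:thick} gives \eqref{eq:coercive}.

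\begin{lemma}\label{lem:adm}
In case {\rm(i)} of Theorem \ref{thm:main}, $s=4\sqrt\mu/c_0$ is $A$-admissible with a universal $A$. In case {\rm(ii)}, $s=12(\sqrt K+D^{-1})$ is $A$-admissible with $A$ depending only on $n$.
\end{lemma}

\begin{proof}
If two sets $Z_0,Z_1$ have distance at least $2/s$, then there is a smooth $\eta:M\to[0,1]$ with $|\nabla\eta|\le s$ which equals $0$ on $Z_0$ and $1$ on $Z_1$. We verify \eqref{eq:thick} for suitable such sets by means of the elementary inequality
\begin{align}\label{eq:elem}
 \int_B|f|^2\le\Big(1+\frac2z\Big)\int_B|f-f_B|^2+\frac2z\int_{Z\cap B}|f|^2\quad\text{if }m(Z\cap B)\ge z\,m(B).
\end{align}

(i) Let $f_0$ be the function in \eqref{eq:milman}. Its median is zero, so $\|f_0\|^2$ is at most twice its variance, and hence at most $2/\mu$. By the Cauchy--Schwarz inequality, the set where $|f_0|\ge c_0/(2\sqrt\mu)=2/s$ has measure at least $c_0^2/8$. After a change of sign, $Z_1=\{f_0\ge2/s\}$ has measure at least $c_0^2/16$, while $Z_0=\{f_0\le0\}$ has measure at least $\frac12$. Apply \eqref{eq:elem} with $B=M$ and the Poincar\'e inequality.

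(ii) Let $r=4/s$, so that $3r\le D$ and $K(3r)^2\le1$. Choose a maximal $3r$-separated set $X$, and let
\[
 Z_0=\{d(\cdot,X)\le r/2\},\qquad Z_1=\{d(\cdot,X)\ge r\}.
\]
For each $x\in X$ there is a point $y$ with $d(x,y)=3r/2$. The ball $B=B(x,3r)$ contains $B(x,r/2)\subset Z_0$ and $B(y,r/2)\subset Z_1$. By the Bishop--Gromov inequality, \eqref{eq:elem} applies to both sets with $z$ depending only on $n$, and the balls $B$ cover $M$ with multiplicity bounded in terms of $n$. Use \eqref{eq:buser} and sum over $x\in X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s$ be $A$-admissible. We will find $R=R(A)$ such that every open interval in $(0,\infty)$ of length $48R(\sqrt{\lambda_l}+s)$ contains at least $l$ eigenvalues of $\sqrt H$, counted with multiplicities. Applied to the interval starting at $\sqrt{\lambda_k}$, this and Lemma \ref{lem:adm} prove both assertions. After rescaling the metric, $W$ and $S$, we may assume $4(\sqrt{\lambda_l}+s)=1$; in particular $K\le1$. Put
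\[
 \gamma=\frac1{18\cdot42^2(2A+1)},\qquad R=\frac{245\cdot56}\gamma.
\]
It suffices to show that, for each $\kappa\ge R$, the spectral projection $\Pi$ of $\sqrt H$ for the interval $(\kappa-R,\kappa+R)$ has rank at least $l/6$.

\emph{Step 1: the trial sections.} By the min-max principle and density there is an $l$-dimensional space $E\subset\cC$ on which $\sa[\psi]^{1/2}\le(\sqrt{\lambda_l}+s)\|\psi\|$. Let $\eta_1=\eta$ and $\eta_2=1-\eta$. Fix a smooth $\zeta:\mathbb R\to[0,1]$ with $|\zeta'|\le3$ which equals one on $[1,2]$ and vanishes outside $(\frac12,4)$. For $\psi\in E$ with $\|\psi\|=1$, $i\in\{1,2\}$ and $j\in\mathbb Z$ define
\begin{gather*}
 \phi=\eta_i\psi,\qquad\chi=\zeta(2^{-j}|\phi|),\qquad\sigma=\chi^2-P_T\chi^2,\\
 w_{ij}=2^{-j}\chi\phi\in\cC,\qquad u_{ij}=u_\sigma.
\end{gather*}
Then $\chi/2\le|w_{ij}|\le4$, and $\chi$, $w_{ij}$ and their derivatives vanish outside $U_j=\{2^{j-1}<|\phi|<2^{j+2}\}$. Since $\chi$ vanishes where $\eta_i$ does, \eqref{eq:coercive} gives
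\begin{align}\label{eq:source}
 \int\chi^4\le(2A+1)\int\sigma\chi^2.
\end{align}

\emph{Step 2: for each $\psi$ there are $i,j$ with}
\begin{align}\label{eq:good}
 \mathcal R(u_{ij},w_{ij})<R^2\|u_{ij}w_{ij}\|^2.
\end{align}
Choose $i$ with $\|\phi\|\ge\frac12$. Then $\sa[\phi]^{1/2}\le\sa[\psi]^{1/2}+s\le\frac12\le\|\phi\|$. Let
\[
 a_j=m(U_j)+4^{-j}\sa_{U_j}[\phi],\qquad b_j=m\big(2^j\le|\phi|<2^{j+1}\big).
\]
We have $m(U_j)\le b_{j-1}+b_j+b_{j+1}$ and $\sa[\phi]\le\|\phi\|^2\le4\sum4^jb_j<\infty$. Each point lies in at most three of the sets $U_j$. Hence
\[
 \sum4^ja_j\le\Big(\frac{21}4+12\Big)\sum4^jb_j,
\]
and we can choose $j$ with $a_j<18b_j$.

By Kato's inequality, $|\nabla\chi|\le3\cdot2^{-j}|\nabla\phi|$ and $|\nabla w_{ij}|\le13\cdot2^{-j}|\nabla\phi|$ on $U_j$. Therefore
\[
 \|\nabla\chi\|^2\le9a_j,\quad\|\nabla\chi^2\|\le6\sqrt{a_j},\quad\|\nabla\chi^2\|_1\le6a_j,\quad\sa[w_{ij}]\le169a_j.
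\]
We have $\sigma=-\Delta\theta$ for $\theta=\int_0^TP_t\chi^2\,dt$, which lies in $\cN$ by elliptic regularity. As $KT\le1$, \eqref{eq:BE} shows that the $L^1$- and $L^2$-norms of $Y=|\nabla\sigma|+K|\nabla\theta|$ are at most $1+2e<7$ times those of $\nabla\chi^2$. Also $\|\sigma\|^2\le\|\chi^2\|^2\le a_j$. Thus \eqref{eq:a} holds with $a=42^2a_j$, and $\sa[w_{ij}]\le a$.

By \eqref{eq:source}, $\int\sigma\chi^2\ge b_j/(2A+1)\ge\gamma a$. Since $618/\kappa\le\gamma/2$, Theorem \ref{thm:waves} yields
\begin{gather*}
 \|u_{ij}w_{ij}\|\ge\tfrac12\|\chi u_\sigma\|\ge\gamma\sqrt a/56,\\
 \mathcal R(u_{ij},w_{ij})\le9a+(4\cdot60+4)^2a<245^2a.
\end{gather*}
This proves \eqref{eq:good}.

\emph{Step 3: counting.} On the unit sphere of $E$ define
\[
 c_{ij}(\psi)=\max\big\{0,\ R^2\|u_{ij}w_{ij}\|^2-\mathcal R(u_{ij},w_{ij})\big\}.
\]
Both $c_{ij}$ and $u_{ij}w_{ij}\in L^2$ depend continuously on $\psi$. Where $\sigma\ne0$ this follows from Theorem \ref{thm:waves} (i). Where $\sigma=0$ we have $w_{ij}=0$ by \eqref{eq:source}, and continuity follows from $|u_{ij}|\le3$ and $c_{ij}\le9R^2\|w_{ij}\|^2$.

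By Step 2 and compactness, there is a finite $J\subset\mathbb Z$ such that for each $\psi$ some $c_{ij}(\psi)$ with $j\in J$ is positive. For $i\in\{1,2\}$ and $t\in\{0,1,2\}$ set
\[
 v_{it}(\psi)=\sum_{j\in J,\ j\equiv t\bmod3}c_{ij}u_{ij}w_{ij}.
\]
These six maps are continuous and odd, because $c_{ij}$ and $u_{ij}$ are even in $\psi$ and $w_{ij}$ is odd. Within each sum the sets $U_j$ are disjoint. For each $\psi$ one of the sums has a positive coefficient, and for that sum Proposition \ref{prop:quasi} gives
\[
 \|(\sqrt H-\kappa)v_{it}\|^2\le\sum_jc_{ij}^2\,\mathcal R(u_{ij},w_{ij})<R^2\|v_{it}\|^2.
\]
In particular $\Pi v_{it}\ne0$. So $\psi\mapsto(\Pi v_{it}(\psi))_{i,t}$ is an odd continuous map without zeros from a sphere of dimension $2l-1$ into a space of real dimension $12\operatorname{rank}\Pi$. The Borsuk--Ulam theorem implies $12\operatorname{rank}\Pi\ge2l$, as required.
\end{proof}

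\begin{proof}[Proof of Theorem \ref{thm:hodge}]
Let $M=\overline\Omega$ and let $\cC$ consist of the smooth $p$-forms with vanishing normal part. On $\cC$ the Reilly formula \cite{RS} reads
\[
 \|d\omega\|^2+\|d^*\omega\|^2=\|\nabla\omega\|^2+\int_{\partial\Omega}\langle S\omega,\omega\rangle,
\]
where the eigenvalues of $S$ on tangential forms are sums of $p$ principal curvatures. By convexity $S\ge0$, so the Hodge Laplacian with absolute boundary conditions is a non-negative Laplace type operator. Guerini and Savo \cite{GS} proved that on a convex Euclidean domain its first positive eigenvalue is non-decreasing in the degree; in particular $\mu\le\lambda_1$. Now apply Theorem \ref{thm:main} (i).
\end{proof}

Potentials that are merely bounded below are covered by adding a constant. We record the result for the Dirac operator.

\begin{corollary}
Let $M$ be a closed connected spin manifold of dimension $n$ and diameter $D$ with $\Ric\ge-K$, $K\ge0$. Let $\tau_1\le\tau_2\le\dots$ be the absolute values of the eigenvalues of its Dirac operator $\mathcal D$. Then
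\[
 \tau_{k+l}\le\tau_k+C_n\big(\tau_l+\sqrt K+D^{-1}\big),\qquad k,l\ge1.
\]
\end{corollary}

\begin{proof}
By the Lichnerowicz formula, Theorem \ref{thm:main} (ii) applies to $\mathcal D^2+nK/4$.
\end{proof}

\begin{remark}
By the Weitzenb\"ock formula, the same inequality holds for the square roots of the Hodge eigenvalues of a closed manifold. For $1$-forms it suffices that $\Ric\ge-K$, and for all degrees it suffices that the curvature operator is bounded below by $-K$. No lower bound on the volume is needed.
\end{remark}

\begin{remark}
In Theorem \ref{thm:main} (i), suppose that $H$ carries Dirichlet conditions on an open set of measure at most $\frac12$. Then the inequalities of Kato and Poincar\'e give $\mu\le2\lambda_1$. Hence the inequality of Theorem \ref{thm:hodge} holds on every such set, with arbitrary magnetic field and continuous non-negative potential.
\end{remark}

\end{document}
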